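\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{Proper Calibeating: A Proof by Nash Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foster and Hart (2026) proved that complete calibeating under the quadratic
score carries over to all bounded proper scoring rules, and that an almost
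deterministic procedure achieves it on any grid of forecasts. We give a short,
self-contained proof of both statements, with a slightly better bound. The
procedure plays in each period a Nash equilibrium of a finite two-player game,
in which the forecaster minimizes her Brier loss while her opponent maximizes
her calibration score. One best-reply condition makes the randomization local,
and the other keeps the calibration score small. The same game also yields
deterministic proper-Lipschitz calibeating with continuous calibration.
\end{abstract}

\tableofcontents

\section{Introduction}

A forecaster who hears a reference forecast before making her own has two
aims: to be calibrated, and to lose none of the information in what she has
heard. The second aim is called \emph{calibeating} (Foster and Hart 2023). Both
are met by \emph{complete calibeating}, which asks for calibration on the joint
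bins formed by the two forecasts. These notions were first defined with the
quadratic score.

The main result of Foster and Hart (2026), their Theorems 10 and 11, has two
parts. First, complete calibeating is \emph{proper}: it implies complete
calibeating, calibeating, and calibration under all bounded proper scoring
rules at once. Second, it can be guaranteed on any grid of forecasts, with an
explicit error bound at every horizon, by a procedure that randomizes only
among nearby points.

The proof is spread over three papers. It uses the ``outgoing'' minimax and
fixed point theorems, and a local version of the latter (Foster and Hart 2021);
an online refinement score and its comparison with the offline one (2023); and
bounds on divergences, concave entropies, and monotonicity of the scores in the
binning (2026). We replace all of these with one inequality and one game.

\textbf{The inequality.} Properness says that a forecast looks best when it is
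taken to be the truth. Applying this once in each period gives the three
conclusions of the first part together.

\textbf{The game.} The second part comes from the following rule.

\begin{quote}
\emph{In each period, play a Nash equilibrium of the game in which the
forecaster minimizes her Brier loss and a ``rainmaker,'' who picks the state,
maximizes her calibration score.}
\end{quote}

\noindent Let $z$ be the rainmaker's equilibrium strategy. Since the forecaster
is best replying, she uses only grid points nearest to $z$. Since the rainmaker
is best replying, no state is worse for her calibration score than a state
drawn from $z$. It thus suffices to consider a forecaster who knows the true
distribution and rounds it, which takes one variance computation. The only
nonelementary fact used is that every finite two-player game has an equilibrium
in mixed strategies (Nash 1951).

\textbf{Deterministic procedures.} We also recover the two other routes to
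proper calibeating in Foster and Hart (2026), and the extension of all three to
several reference forecasters. The route through continuous calibration no
longer needs an approximate decomposition of the score, or a specially
constructed binning.

\subsection{Related Work}

Calibrated procedures go back to Foster and Vohra (1998). The reduction to a
forecaster who knows the rainmaker's strategy is the idea of Hart's minimax
proof (Hart 2025; for calibeating, see Appendix A.2 of the arXiv version of
Foster and Hart 2023). That proof fixes the horizon, and says nothing about the
support of the randomization. Controlling the calibration score one period at a
time is the forecast hedging of Foster and Hart (2021).

Local randomization was obtained by Kakade and Foster (2004), Vovk (2007), and
Foster and Hart (2021), who interpolate between forecasts to get a continuous
problem, solve it by a fixed point argument, and round the solution. These
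results are the closest to our Lemma~\ref{l:nash}. Our contribution is to get
such a statement directly from a bimatrix game, by giving the forecaster the
Brier loss; we have not seen this argument elsewhere. In the opposite
direction, Kakade and Foster (2004) and Hazan and Kakade (2012) obtain Nash
equilibria from weakly calibrated forecasts.

Inequality~(\ref{eq:key}) is the usual step from calibration to no regret
(Foster and Vohra 1997; Kleinberg, Paes Leme, Schneider, and Teng 2023; Noarov,
Ramalingam, Roth, and Xie 2023). Proposition~\ref{p:weak} is a form of weak
calibration (Kakade and Foster 2004) and of defensive forecasting (Levin 1976;
Vovk, Takemura, and Shafer 2005), whose use for decision problems is surveyed
by Perdomo and Recht (2025). Theorem~\ref{th:simple} is proved by the
``be the leader'' argument of Kalai and Vempala (2005); cf.\ Luo, Senapati, and
Sharan (2024).

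Chen, Huang, Jordan, and Luo (2026) and Fichtl, Guzm\'an, and Mehta (2026)
derive calibeating for general proper losses from regret bounds. The former
add calibration, for the quadratic score, through a swap-regret algorithm; see
also Hu, Tian, and Yang (2026) for binary states. Those papers aim at better
rates, whereas our concern is the proof.

\subsection{Outline of the Paper}

Section~\ref{s:setup} contains the definitions, and Section~\ref{s:main} the
main theorem and its entire proof. Section~\ref{s:det} adds the deterministic
procedures and multicalibeating. Theorem numbers preceded by ``FH'' refer to
Foster and Hart (2026).

\section{The Setup}\label{s:setup}

The finite set of \emph{states} is $A$, and the set of \emph{forecasts} is the
simplex $C:=\Delta(A)$, whose vertices are identified with the states. Norms
are Euclidean, so $C$ has diameter at most $\sqrt2$. A \emph{$\delta$-grid} is
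a subset of $C$ that comes within distance $\delta$ of every point of $C$.
For $z\in C$ and $y\in\mathbb{R}^A$, expanding the square gives
\begin{equation}\label{eq:var}
\E_{a\sim z}\norm{a-y}^2=\norm{z-y}^2+1-\norm{z}^2 .
\end{equation}

\subsection{Scoring Rules}

A \emph{scoring rule} $L$ is given by a map $\bL:C\to\mathbb{R}^A$; the
forecast $c$ loses $a\cdot\bL(c)$ in state $a$. The rule is \emph{proper} if
its \emph{divergence} $D^L(d,c):=d\cdot(\bL(c)-\bL(d))$ is nonnegative for all
$c,d\in C$. The class $\cL_1$ consists of the proper rules with
$\norm{\bL(c)-\bL(d)}\le1$ for all $c,d$, and the class $\cL_1^{\mathrm{Li}}$
of those with $\norm{\bL(c)-\bL(d)}\le\norm{c-d}$. The \emph{quadratic} rule
has divergence $\norm{d-c}^2$; for this rule the superscript $L$ is omitted.

\subsection{Scores for Sequences of Forecasts}

In period $s$ a reference forecast $b_s$ from a finite set $B$ is announced,
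then the forecast $c_s\in C$ is chosen, and then the state $a_s\in A$ is
revealed. A \emph{binning} $\bi=(i_s)$ assigns a label to each period; examples
are $\bb=(b_s)$, $\bc=(c_s)$, and the joint binning
$\bb\times\bc=((b_s,c_s))$. Let $n_t(i)$ be the number of periods $s\le t$ in
bin $i$, and $\bar a_t(i)$ the average of their states. The \emph{Brier},
\emph{refinement}, and \emph{calibration} scores are
\begin{gather*}
\cB_t^L(\bc):=\frac1t\sum_{s\le t}D^L(a_s,c_s),\qquad
\cR_t^L(\bi):=\frac1t\sum_{s\le t}D^L(a_s,\bar a_t(i_s)),\\
\cK_t^L(\bc;\bi):=\frac1t\sum_{s\le t}D^L(\bar a_t(i_s),c_s),
\end{gather*}
the last one for binnings in which $i_s$ determines $c_s$. By definition,
\begin{equation}\label{eq:diff}
t\left(\cB_t^L(\bc)-\cR_t^L(\bi)\right)
=\sum_{s\le t}a_s\cdot\bigl(\bL(c_s)-\bL(\bar a_t(i_s))\bigr)
\end{equation}
and
\begin{equation}\label{eq:avg}
\sum_{s\le t}a_s\cdot v_s=\sum_{s\le t}\bar a_t(i_s)\cdot v_s
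\quad\text{if the vectors $v_s$ are constant on each bin.}
\end{equation}
When $i_s$ determines $c_s$, these two identities give the familiar
decomposition $\cB_t^L(\bc)-\cR_t^L(\bi)=\cK_t^L(\bc;\bi)$.

\subsection{Calibration and Calibeating}

A (\emph{$\bb$-based}) \emph{procedure} draws $c_t$ from a distribution that
depends on the past and on $b_t$. It is \emph{$\delta$-almost deterministic} if
each such distribution is supported in a ball of radius $\delta$. Consider the
condition
\[
\varlimsup_{t\to\infty}\ \sup_{L\in\cL_1}\ \sup_{\ba,\bb}\
\E\left[\cB_t^L(\bc)-\cR_t^L(\bj)\right]\le\varepsilon^2 .
\]
The procedure is \emph{proper complete $(\varepsilon,B)$-calibeating} if this
holds for $\bj=\bb\times\bc$, \emph{proper $(\varepsilon,B)$-calibeating} if it
holds for $\bj=\bb$, and \emph{proper $\varepsilon$-calibrated} if it holds for
$\bj=\bc$. The word ``proper'' is dropped when $\cL_1$ is replaced by the
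quadratic rule alone, and becomes ``proper-Li'' when $\cL_1$ is replaced by
$\cL_1^{\mathrm{Li}}$. We omit $\varepsilon$ when it is $0$. In particular,
complete $(\varepsilon,B)$-calibeating means that
$\varlimsup_t\sup_{\ba,\bb}\E[\cK_t(\bc;\bb\times\bc)]\le\varepsilon^2$.

\section{Proper Complete Calibeating}\label{s:main}

Part (i) of the following theorem is FH Theorem 10. Part (ii) is FH Theorem 11,
with the supremum over $L$ moved inside the expectation and with
$|B|\,|C_\delta|$ in place of $2|B|\,|C_\delta|$.

\begin{theorem}\label{th:main}
Let $B$ be a finite set.
\begin{description}
\item[(i)] Every complete $(\varepsilon,B)$-calibeating procedure is proper
complete $(\sqrt\varepsilon,B)$-calibeating, proper
$(\sqrt\varepsilon,B)$-calibeating, and proper $\sqrt\varepsilon$-calibrated.

\item[(ii)] For every $\delta>0$ and finite $\delta$-grid $C_\delta$ there is a
$\delta$-almost deterministic procedure with forecasts in $C_\delta$ such that
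\[
\E\left[\sup_{L\in\cL_1}\left(\cB_t^L(\bc)-\cR_t^L(\bj)\right)\right]
\le\left(\delta^2+|B|\,|C_\delta|\,\frac{\ln t+1}{t}\right)^{1/2}
\]
for all $t\ge1$, all $\ba$ and $\bb$, and each of
$\bj=\bb\times\bc,\ \bb,\ \bc$. It thus has the three proper properties of (i)
with $\varepsilon=\delta$.
\end{description}
\end{theorem}

The theorem follows from two propositions.

\begin{proposition}\label{p:transfer}
Let $\bj$ be a binning in which $j_s$ is a function of $(b_s,c_s)$. For all
sequences $\ba,\bb,\bc$, all $t\ge 1$, and all $L\in\cL_1$,
\[
\cB_t^L(\bc)-\cR_t^L(\bj)\le\sqrt{\cK_t(\bc;\bb\times\bc)} .
\]
\end{proposition}

\begin{proposition}\label{p:exist}
For every finite $\delta$-grid $C_\delta$ there is a $\delta$-almost
deterministic procedure with forecasts in $C_\delta$ such that, for all
$t\ge1$, $\ba$, and $\bb$,
\[
\E\left[\cK_t(\bc;\bb\times\bc)\right]
\le\delta^2+|B|\,|C_\delta|\,\frac{\ln t+1}{t}.
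\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take expectations in Proposition~\ref{p:transfer} and use
$\E\sqrt{\cK_t}\le\sqrt{\E\,\cK_t}$. This gives (i), and, for the procedure of
Proposition~\ref{p:exist}, also (ii).
\end{proof}

\subsection{The Inequality}

\begin{proof}[Proof of Proposition~\ref{p:transfer}]
Put $v_s:=\bL(c_s)-\bL(\bar a_t(j_s))$. Properness gives $c_s\cdot v_s\le0$,
and so, by (\ref{eq:diff}),
\begin{equation}\label{eq:key}
t\left(\cB_t^L(\bc)-\cR_t^L(\bj)\right)\le\sum_{s\le t}(a_s-c_s)\cdot v_s .
\end{equation}
The vectors $v_s$ are constant on each joint bin, so by (\ref{eq:avg}) we may
replace $a_s$ with $\bar a_t(b_s,c_s)$ in this sum. Since $\norm{v_s}\le1$, the
Cauchy--Schwarz inequality bounds the result by
$t\sqrt{\cK_t(\bc;\bb\times\bc)}$.
\end{proof}

\subsection{The Game}

For a function $F(a,c)$ and $z\in C$ we write $F(z,c):=\E_{a\sim z}F(a,c)$.

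\begin{lemma}\label{l:nash}
Let $C_\delta$ be a finite $\delta$-grid, and let
$F:A\times C_\delta\to\mathbb{R}$ be arbitrary. There are a point $z\in C$ and
a distribution $\eta$, supported on the points of $C_\delta$ nearest to $z$,
such that
\[
\E_{c\sim\eta}F(a,c)\le\E_{c\sim\eta}F(z,c)\qquad\text{for every }a\in A .
\]
\end{lemma}

\begin{proof}
Let $(z,\eta)$ be a Nash equilibrium of the finite game in which the rainmaker
chooses $a\in A$ and gets $F(a,c)$, while the forecaster chooses
$c\in C_\delta$ and gets $-\norm{a-c}^2$. By (\ref{eq:var}), the forecaster's
pure best replies to $z$ are the grid points nearest to $z$. The displayed
inequality says that $z$ is a best reply to $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exist}]
Let $G_t(b,c)$ be the sum of $a_s-c_s$ over the periods $s\le t$ in the joint
bin $(b,c)$. With the convention $0/0=0$, put $X_0:=0$ and
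\[
X_t:=t\,\cK_t(\bc;\bb\times\bc)=\sum_{b,c}\frac{\norm{G_t(b,c)}^2}{n_t(b,c)} .
\]
Given the past and $b_t$, let $F(a,c)$ be the value that $X_t-X_{t-1}$ will
take if $a_t=a$ and $c_t=c$. The procedure takes $(z,\eta)$ from
Lemma~\ref{l:nash} and draws $c_t$ from $\eta$. Then $\norm{z-c_t}\le\delta$,
so the procedure is $\delta$-almost deterministic.

Fix $c\in C_\delta$, and write $G:=G_{t-1}(b_t,c)$ and $n:=n_{t-1}(b_t,c)$.
Only the bin $(b_t,c)$ changes when $c_t=c$, and so
\begin{equation}\label{eq:step}
F(z,c)=\frac{\E_{a\sim z}\norm{G+a-c}^2}{n+1}-\frac{\norm{G}^2}{n}
\le\norm{z-c}^2+\frac1{n+1}.
\end{equation}
Indeed, the expectation is at most $\norm{G+z-c}^2+1$ by (\ref{eq:var}), and
$\norm{G+z-c}^2\le(n+1)\bigl(\norm{G}^2/n+\norm{z-c}^2\bigr)$ by
Cauchy--Schwarz (trivially when $n=0$, as then $G=0$). By Lemma~\ref{l:nash},
whatever the state $a_t$ is, we therefore have
\[
\E\left[X_t-X_{t-1}\right]\le\delta^2+\E\left[\frac1{n_t(b_t,c_t)}\right].
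\]
Now sum over the periods. Each of the $|B|\,|C_\delta|$ bins contributes at
most $1+1/2+\dots+1/t\le\ln t+1$ to $\sum_{s\le t}1/n_s(b_s,c_s)$. Hence
$\E X_t\le\delta^2t+|B|\,|C_\delta|(\ln t+1)$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\medskip
\noindent\textbf{Remarks.} \emph{(a)} If local randomization is not required,
the minimax theorem suffices. By (\ref{eq:step}), in the zero-sum game with
payoff $F(a,c)-1/(n_{t-1}(b_t,c)+1)$ the forecaster can hold every $z$ down to
$\delta^2$. Her optimal strategy, found by linear programming, thus gives the
same bound. For the local version the earlier proofs use Brouwer's theorem, so
Nash's theorem is no heavier a tool.

\emph{(b)} When $B$ is a singleton, Theorem~\ref{th:main} says that
$\varepsilon$-calibration implies proper $\sqrt\varepsilon$-calibration, and
that the latter is attainable. For $L\in\cL_1^{\mathrm{Li}}$ and
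$\bj=\bb\times\bc$ we have $\norm{v_s}\le\norm{\bar a_t(b_s,c_s)-c_s}$, and the
proof of Proposition~\ref{p:transfer} gives its bound without the square root.

\emph{(c)} Consider a decision maker with utility $u$ who responds to the
forecast $c$ with an optimal decision $x^*(c)$. The rule
$\bL(c):=(-u(a,x^*(c)))_{a\in A}$ is proper, and (\ref{eq:diff}) is the total
gain from having responded to the bin averages instead of the forecasts.
Proposition~\ref{p:transfer} is thus also a regret bound, for all suitably
normalized utilities at once.

\section{Deterministic Procedures}\label{s:det}

\subsection{Proper-Li Calibeating with Continuous Calibration}

A \emph{continuous binning} $\Pi=(w_i)$ is a finite or countable family of
continuous functions $w_i:C\to[0,1]$ with sum $1$. The fractional binning
$\Pi(\bc)$ puts period $s$ in bin $i$ with weight $w_i(c_s)$, and
$\bb\times\Pi(\bc)$ puts it in bin $(b_s,i)$ with that weight. For either one,
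$\cK_t^L$ is $1/t$ times the sum over the nonempty bins of
$n\,D^L(\bar a,\bar c)$, where $n$ is the total weight of the bin, and $\bar a$
and $\bar c$ are its weighted average state and forecast.

The next theorem gives the existence claims of FH Theorem 18, with one
procedure for all $\Pi$.\footnote{That theorem also records an intermediate
implication about a particular binning $\Pi^*$, which is bypassed here.}

\begin{theorem}\label{th:cont}
There is a deterministic procedure that is proper-Li $B$-calibeating and such
that, for every continuous binning $\Pi$, both $\cK_t^L(\bc;\Pi(\bc))$ and
$\cK_t^L(\bc;\bb\times\Pi(\bc))$ tend to $0$, uniformly in $\ba$, $\bb$, and
$L\in\cL_1$.
\end{theorem}

Let $\cT$ be the set of continuous maps $h:B\times C\to\mathbb{R}^A$ with
values in the unit ball, and put
$S_t(h):=\sum_{s\le t}h(b_s,c_s)\cdot(a_s-c_s)$.

\begin{proposition}\label{p:weak}
There is a deterministic procedure such that, for every equicontinuous family
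$\cT'\subseteq\cT$, we have $S_t(h)/t\to0$ uniformly in $\ba$, $\bb$, and
$h\in\cT'$.
\end{proposition}

\begin{proof}
Let $F:A\times C\to\mathbb{R}$ be continuous. Apply Lemma~\ref{l:nash} to
$(1/m)$-grids, and pass to a subsequence along which $z_m$ converges to some
$z$. The supports of the $\eta_m$ converge to $z$ as well, and so
$F(a,z)\le F(z,z)$ for every $a\in A$.

Take $h_1,h_2,\dots$ dense in $\cT$ for the supremum norm, and put
$Y_t:=\sum_k2^{-k}S_t(h_k)^2$. Given the past and $b_t$, let $F(a,c)$ be the
value of $Y_t$ when $a_t=a$ and $c_t=c$. It is continuous, because
$|S_t(h_k)|\le\sqrt2\,t$ makes the series converge uniformly. Forecast the
corresponding point $c_t=z$. For $a\sim z$ the new term
$h_k(b_t,z)\cdot(a-z)$ has mean $0$ and, by (\ref{eq:var}), variance at most
$1$. Therefore $Y_t=F(a_t,z)\le F(z,z)\le Y_{t-1}+1$, and so
$S_t(h_k)^2\le2^kt$.

Given $\varepsilon>0$, the Arzel\`a--Ascoli theorem provides $K$ such that
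every $h\in\cT'$ is within $\varepsilon$ of one of $h_1,\dots,h_K$. Thus
$|S_t(h)|/t\le\sqrt{2^K/t}+\sqrt2\,\varepsilon$ for all $h\in\cT'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
Use the procedure of Proposition~\ref{p:weak}. Inequality (\ref{eq:key})
required only properness. For $L\in\cL_1^{\mathrm{Li}}$ and $\bj=\bb$, its
right-hand side is $\sqrt2\,S_t(h)$, where
$h(b,c):=(\bL(c)-\bL(\bar a_t(b)))/\sqrt2$, or $0$ if bin $b$ is empty. All
these maps belong to $\cT$ and are $1$-Lipschitz in $c$. This proves proper-Li
calibeating.

Next let $L\in\cL_1$. For each nonempty bin $(b,i)$ put
$v_{b,i}:=\bL(\bar c)-\bL(\bar a)$, and for each empty one put $v_{b,i}:=0$.
Properness gives $D^L(\bar a,\bar c)\le(\bar a-\bar c)\cdot v_{b,i}$.
Multiplying by the weight of the bin and summing yields
\[
0\le t\,\cK_t^L(\bc;\bb\times\Pi(\bc))\le S_t(h),
\qquad h(b,c):=\sum_iw_i(c)\,v_{b,i}.
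\]
Since $\norm{v_{b,i}}\le1$, all these maps take values in the unit ball. They
are equicontinuous, because
\[
\norm{h(b,c)-h(b,c')}\le\sum_i|w_i(c)-w_i(c')|
=2\sum_i\bigl(w_i(c)-w_i(c')\bigr)^+ ,
\]
which tends to $0$ as $c'\to c$ by dominated convergence. For $\Pi(\bc)$ the
argument is the same, with vectors $v_i$ that do not depend on $b$.
\end{proof}

\subsection{Forecasting the Bin Average}

For completeness we include FH Theorem 14, with $\sqrt2$ in place of its
constant $2$.

\begin{theorem}\label{th:simple}
Let $c_t:=\bar a_{t-1}(b_t)$, with $c_t$ arbitrary if $b_t$ has not appeared
before. For all $t\ge1$, $\ba$, $\bb$, and $L\in\cL_1^{\mathrm{Li}}$,
\[
0\le\cB_t^L(\bc)-\cR_t^L(\bb)\le\sqrt2\,|B|\,\frac{\ln t+1}{t}.
\]
\end{theorem}

\begin{proof}
Consider one bin. Let $x_1,\dots,x_n$ be its states, $y_k$ the average of the
first $k$ of them, and $y_0$ its first forecast. Put
$W_k:=k\,y_k\cdot\bL(y_k)$. Since $ky_k=(k-1)y_{k-1}+x_k$, properness at
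$y_{k-1}$ and at $y_k$ gives, respectively,
\[
x_k\cdot\bL(y_k)\le W_k-W_{k-1}\le x_k\cdot\bL(y_{k-1}).
\]
The two outer terms differ by at most $\norm{y_k-y_{k-1}}\le\sqrt2/k$. Hence
$\sum_kx_k\cdot\bL(y_{k-1})-W_n$, which is the contribution of the bin to
(\ref{eq:diff}), lies between $0$ and $\sqrt2(\ln t+1)$.
\end{proof}

\subsection{Proper Multicalibeating}

Given reference sequences $\bb^1,\dots,\bb^N$ with values in finite sets
$B^1,\dots,B^N$, take $B:=B^1\times\dots\times B^N$ and
$b_s:=(b_s^1,\dots,b_s^N)$. Proposition~\ref{p:transfer} applies to
$\bj=\bb^n\times\bc$ and to $\bj=\bb^n$, so the bound of
Theorem~\ref{th:main}(ii) holds for every $n$. Moreover, (\ref{eq:avg}) gives
\[
\cR_t^L(\bb^n)-\cR_t^L(\bb)
=\frac1t\sum_{s\le t}D^L\bigl(\bar a_t(b_s),\bar a_t(b_s^n)\bigr)\ge0,
\]
so the procedures of Theorems~\ref{th:cont} and~\ref{th:simple} are proper-Li
$B^n$-calibeating for every $n$. These are the three parts of FH Theorem 19.

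\section*{References}
\addcontentsline{toc}{section}{References}
\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemindent}{-1.8em}
\setlength{\itemsep}{0pt}}

\item Chen, Y., Z. Huang, M. I. Jordan, and H. Luo (2026), ``Calibeating Made
Simple,'' arXiv:2603.22167.

\item Fichtl, M., C. Guzm\'an, and N. A. Mehta (2026), ``Calibeating for
General Proper Losses: A Bregman Divergence Approach,'' arXiv:2605.17269.

\item Foster, D. P. and S. Hart (2021), ``Forecast Hedging and Calibration,''
\emph{Journal of Political Economy} 129, 3447--3490.

\item Foster, D. P. and S. Hart (2023), ``\,`Calibeating': Beating Forecasters
at Their Own Game,'' \emph{Theoretical Economics} 18, 1441--1474; full version,
arXiv:2209.04892.

\item Foster, D. P. and S. Hart (2026), ``Proper Calibeating,''
arXiv:2605.26703.

\item Foster, D. P. and R. V. Vohra (1997), ``Calibrated Learning and
Correlated Equilibrium,'' \emph{Games and Economic Behavior} 21, 40--55.

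\item Foster, D. P. and R. V. Vohra (1998), ``Asymptotic Calibration,''
\emph{Biometrika} 85, 379--390.

\item Hart, S. (2025), ``Calibrated Forecasts: The Minimax Proof,'' in
\emph{Matching, Dynamics and Games for the Allocation of Resources}, Springer,
153--159; arXiv:2209.05863.

\item Hazan, E. and S. M. Kakade (2012), ``(Weak) Calibration Is
Computationally Hard,'' arXiv:1202.4478.

\item Hu, L., K. Tian, and C. Yang (2026), ``Optimal Recalibration of an Online
Predictor,'' arXiv:2607.19689.

\item Kakade, S. M. and D. P. Foster (2004), ``Deterministic Calibration and
Nash Equilibrium,'' \emph{COLT 2004}, LNCS 3120, 33--48.

\item Kalai, A. and S. Vempala (2005), ``Efficient Algorithms for Online
Decision Problems,'' \emph{Journal of Computer and System Sciences} 71,
291--307.

\item Kleinberg, R., R. Paes Leme, J. Schneider, and Y. Teng (2023),
``U-Calibration: Forecasting for an Unknown Agent,'' \emph{COLT 2023}.

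\item Levin, L. A. (1976), ``Uniform Tests of Randomness,'' \emph{Soviet
Mathematics Doklady} 17, 337--340.

\item Luo, H., S. Senapati, and V. Sharan (2024), ``Optimal Multiclass
U-Calibration Error and Beyond,'' \emph{NeurIPS 2024}.

\item Nash, J. (1951), ``Non-Cooperative Games,'' \emph{Annals of Mathematics}
54, 286--295.

\item Noarov, G., R. Ramalingam, A. Roth, and S. Xie (2023), ``High-Dimensional
Prediction for Sequential Decision Making,'' arXiv:2310.17651.

\item Perdomo, J. C. and B. Recht (2025), ``In Defense of Defensive
Forecasting,'' arXiv:2506.11848.

\item Vovk, V. (2007), ``Continuous and Randomized Defensive Forecasting:
Unified View,'' arXiv:0708.2353.

\item Vovk, V., A. Takemura, and G. Shafer (2005), ``Defensive Forecasting,''
\emph{AISTATS 2005}.

\end{list}

\end{document}
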